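\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\A{\mathbb A}
\def\Qb{\overline{\mathbb Q}}
\def\OO{\mathcal O}
\def\MM{\mathcal M}
\def\GG{\mathcal G}
\def\II{\mathcal I}
\def\KK{\mathcal K}
\def\RR{\mathcal R}
\def\mm{\mathfrak m}
\def\Mt{\widetilde{\mathcal M}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
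\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Murphy's law for a single wall-crossing on $\P^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rezaee found a Bridgeland wall-crossing on $\P^3$ which turns a smooth moduli space into one whose main component is not $\mathbb Q$-factorial. We determine which singularities can appear on the main component after one wall-crossing from a smooth irreducible moduli space. Up to smooth factors, they are exactly the singularities of reduced equidimensional schemes defined over $\Qb$. Each of them occurs for the class of the ideal sheaf of a smooth space curve. Each of them also occurs at a wall which induces a small contraction on the smooth side and contracts a divisor on the other side.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On K3 surfaces and on the projective plane, Bridgeland wall-crossing runs the Minimal Model Program of moduli spaces of sheaves. Rezaee \cite[Theorem 1.1]{R1} showed that this fails on $\P^3$. For the class of a canonical curve of genus four, she found a wall with a smooth irreducible moduli space on one side and a reducible one on the other, whose main component is not $\mathbb Q$-factorial. We show that one such step can produce every singularity that a variety defined over the algebraic numbers can have.

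\begin{thm}[See Theorem \ref{final}]\label{main}
Let $X$ be a reduced equidimensional scheme of finite type over $\Qb$, and let $p\in X(\C)$. There are a primitive class $v$ on $\P^3$ and a wall for $v$, with a stability condition $\sigma_0$ on the wall and $\sigma_\pm$ in the two adjacent chambers, such that:
\begin{itemize}
\item $\MM_{\sigma_-}(v)$ is a smooth irreducible projective variety;
\item $\MM_{\sigma_+}(v)=\Mt\cup\MM'$, where the main component $\Mt$ is birational to $\MM_{\sigma_-}(v)$ and $\MM'$ is a nonempty union of new components;
\item the morphisms
\[
\MM_{\sigma_-}(v)\xrightarrow{\ \phi\ }\MM_{\sigma_0}(v)\xleftarrow{\ \psi\ }\Mt
\]
are birational, and $\psi$ contracts a divisor;
\item $\Mt$ has a point with the singularity type of $(X_\C,p)$.
\end{itemize}
Moreover, either one of the following can be arranged:
\begin{enumerate}
\item[(A)] $v$ is the Chern character of the ideal sheaf of a smooth connected curve, the general point of $\Mt$ is such an ideal sheaf, and $\phi$ is an isomorphism;
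\item[(B)] $\phi$ is a small contraction of relative Picard rank $1$ onto a normal variety.
\end{enumerate}
\end{thm}

Two points have the same \emph{singularity type} if their complete local rings become isomorphic after adjoining power series variables. The stability conditions are the double-tilt conditions $\sigma_{\alpha,\beta,s}$ used in \cite{R1}, and the parameter $s>0$ may be prescribed.

The class of singularities in Theorem \ref{main} cannot be enlarged. Indeed, a moduli space of stable objects is open in the algebraic space of simple complexes on $\P^3$, which is defined over $\mathbb Q$. So its irreducible components only have singularities of varieties defined over $\Qb$.

\subsection{Singularities in wall-crossing and in the Minimal Model Program}
For a primitive class and a generic stability condition in the distinguished component on a K3 surface, or a generic geometric one on $\P^2$, the moduli space is smooth; see \cite{BM,ABCH,LZ} for this and for the relation with the MMP. On $\P^3$, the first examples were twisted cubics \cite{Sch,Xia} and elliptic quartics \cite{GHS}. There new components appear, but the main component is only blown up along smooth centres. The wall of \cite{R1}, which is part of the sequence of walls studied in \cite{R2}, destroys $\mathbb Q$-factoriality.

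Every variety reached by running the MMP from a smooth variety has rational singularities. By Theorem \ref{main}, the main component after one wall can be non-normal, or not Cohen--Macaulay, or normal with non-rational singularities. So the correspondence with the MMP cannot be restored by admitting a somewhat larger class of singularities.

Vakil \cite{V} proved that many moduli spaces have arbitrary singularities, and called this Murphy's law. His results do not include curves in $\P^3$, and they do not provide a smooth model on the other side of a wall. We pass from space curves to walls by the following theorem.

\begin{thm}[See Theorem \ref{transfer}]\label{second}
Let $C\subset\P^3$ be an integral curve which is not planar. Embed the germ $(\Hilb(\P^3),[C])$ in a smooth germ and form the deformation to the normal cone. There is a wall of each of the kinds \textup{(A)} and \textup{(B)} such that all singularity types of this deformation over $[C]$ occur on $\Mt$.
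\end{thm}

The class $v$ in Theorem \ref{main} depends on the singularity. The wall of \cite{R1} has both a class of rank one and a small contraction; we obtain these two features only separately. We also do not claim that $\MM'$ is irreducible, or that $\psi$ has relative Picard rank $1$.

\medskip
\noindent\textbf{Strategy of the proof.}
In Section \ref{walls} we work near a stability condition for which $\OO$, $\OO(-1)[1]$ and $\OO(-3)[2]$ have the same phase. There the wall given by $\OO(-1)[1]$ is controlled by one map of vector bundles $\kappa$ on a moduli space of Kronecker modules. In Section \ref{exceptional} we attach to a curve $C$ a Kronecker module at which a degeneracy locus $Z$ of $\kappa$ has the singularity type of the Hilbert scheme at $[C]$. In suitable normal directions, $\Mt$ is the blow-up along $Z$. This gives Theorem \ref{second}.

It remains to find enough curves, which is done in Section \ref{curves}. We encode an arbitrary ideal $(\tau_e)$ in the incidences of a configuration of lines. After some of the lines are doubled, the equations of the Hilbert scheme are exactly $\tau_e^2=0$. We arrange enough relations among the $\tau_e$ for the blow-ups of $(\tau_e)$ and $(\tau_e^2)$ to agree at the points we need. Finally, every singularity in Theorem \ref{main} occurs on the blow-up of some ideal.

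\medskip
\noindent\textbf{Notation.}
\begin{center}
\begin{tabular}{rl}
$V$: & $H^0(\OO_{\P^3}(1))$, with basis $x_0,\dots,x_3$ and dual basis $\partial_0,\dots,\partial_3$\\
$T$, $\Omega$: & the tangent and cotangent bundles of $\P^3$\\
$H$: & $\ker(S^2V\otimes V\to S^3V)=H^0(\Omega(3))$, of dimension $20$\\
$\omega_{ij}$: & the form $x_i\,dx_j-x_j\,dx_i$ in $\Lambda^2V=H^0(\Omega(2))$\\
$\MM_\sigma(v)$: & the good moduli space of $\sigma$-semistable objects of class $v$\\
$\Def(E)$: & the formal deformation space of a simple object $E$
\end{tabular}
\end{center}

\medskip
\noindent\textbf{Conventions.}
We work over $\C$. Irreducible components carry the reduced structure. Grassmannians parametrize subspaces. A point of $\P^3$ and a vector in $V^*$ representing it are denoted by the same letter.

\section{Bridgeland stability on $\P^3$ and normal cones}

In this section we recall the stability conditions, and prove three lemmas on singularities of blow-ups.

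\subsection{Bridgeland stability conditions on $\P^3$}
For $\alpha,s>0$ and $\beta\in\mathbb R$, let $\sigma_{\alpha,\beta,s}$ consist of the double-tilted heart $\mathrm{Coh}^{\alpha,\beta}(\P^3)$ of \cite{BMT} and the central charge
\[
Z_{\alpha,\beta,s}=-\ch_3^\beta+\bigl(s+\tfrac16\bigr)\alpha^2\ch_1^\beta+i\bigl(\ch_2^\beta-\tfrac{\alpha^2}{2}\ch_0^\beta\bigr),
\]
normalized as in \cite{Sch,R1}. The slope is $\lambda_{\alpha,\beta,s}=-\operatorname{Re}Z_{\alpha,\beta,s}/\operatorname{Im}Z_{\alpha,\beta,s}$. We use only the following facts.

\begin{thm}[{\cite{M}, \cite[Section 8]{BMS}, \cite[Section 4]{Sch}}]\label{known}
The $\sigma_{\alpha,\beta,s}$ form a continuous family of Bridgeland stability conditions with the support property. Every line bundle is stable for all of them. The heart contains $\OO(k)$ if $k>\beta+\alpha$, contains $\OO(k)[1]$ if $|k-\beta|<\alpha$, and contains $\OO(k)[2]$ if $k<\beta-\alpha$.
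\end{thm}

\subsection{Normal cones}
Let $(R,\mm)$ be a power series ring over $\C$ and $I\subset\mm$ an ideal. Put $N_I=(I/\mm I)^*$, and let $T_I\subset N_I$ be the image of the tangent space $(\mm/\mm^2)^*$. The deformation to the normal cone is $\RR_I=\Spec R[t,t^{-1}I]$. Its subscheme defined by $\mm$ and $t$ is
\[
\Cone_I=\Spec\bigoplus_{k\geq0}I^k/\mm I^k\subset N_I .
\]

\begin{defn}
We write $\Sigma(R/I)$ for the set of singularity types of $\RR_I$ at the closed points of $\Cone_I$. For a pointed scheme $(Z,o)$ we put $\Sigma(Z,o)=\Sigma(\widehat\OO_{Z,o})$.
\end{defn}

We can write $R=R_0[[z_1,\dots,z_l]]$ and $I=(z_1,\dots,z_l)+I_0R$, where $I_0$ lies in the square of the maximal ideal of $R_0$. The functions $z_i/t$ give
\begin{equation}\label{product}
\Cone_I=T_I\times\Cone_{I_0},\qquad \widehat\OO_{\RR_I,y}\cong\widehat\OO_{T_I\times\RR_{I_0},y}\quad(y\in\Cone_I).
\end{equation}
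So the type of $(\RR_I,y)$ does not change if $y$ is translated by $T_I$. It also follows that $\Sigma(R/I)$ and the number $\dim N_I/T_I$ depend only on the singularity type of $R/I$. If $y\neq0$, then $(\RR_I,y)$ has the same type as the blow-up $\Bl_I$ at $[y]$, because $\RR_I$ is a $\mathbb G_m$-torsor over $\Bl_I$ away from the zeros of $t^{-1}I$.

The first lemma uses the argument of Tougeron's implicit function theorem \cite{T}.

\begin{lem}\label{tougeron}
Let $(X,p)$ be as in Theorem \ref{main}, with $p$ a singular point. There is a scheme $Z_0$ of finite type over $\Qb$, with a complex point $p$, such that the type of $(X_\C,p)$ lies in $\Sigma(Z_{0,\C},p)$.
\end{lem}

\begin{proof}
We may assume that $X\subset\A^n$ is closed of codimension $k$, with ideal $I_X$. As $X$ is generically smooth, we can choose linear coordinates $w$ and elements $F=(F_1,\dots,F_k)$ of $I_X$ such that, at every generic point of $X$, the $F_i$ generate $I_X$ and $J=(\partial F_i/\partial w_j)_{i,j\leq k}$ is invertible. Choose a multiple $h$ of $\det J$ which is nonzero at these generic points and satisfies $hI_X\subset(F)$. Then $I_X=(F):h^\infty$, and $h(p)=0$ because $p$ is singular. Let $Z_0$ be defined by $(F,h^3)$. One chart of its blow-up is the subscheme of $\A^n_w\times\A^k_z$ with ideal $(F-h^3z):h^\infty$.

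For $\xi\in\A^k\times0\subset\A^n$, write $F(w+h^2\xi)=F+h^2J\xi+h^4G(w,\xi)$, with $G$ of order at least two in $\xi$. The matrix $hJ^{-1}$ is polynomial, so the equation
\[
\xi=-hJ^{-1}\bigl(z+hG(w,\xi)\bigr)
\]
has a solution with entries in the ideal $(z)$ of $\widehat\OO_{\A^n,p}[[z]]$. The automorphism $(w,z)\mapsto(w+h^2\xi,z)$ sends $F$ to $F-h^3z$, and $h$ to a unit multiple of $h$. Saturation commutes with completion, so the chart has complete local ring $\widehat\OO_{X_\C,p}[[z]]$ at $(p,0)$.
\end{proof}

\begin{defn}
Let $(\tau_e)_{e\in\mathsf E}$ be a nonempty finite family in $\mm$ generating $I$. It is \emph{sign-rigid} if all differentials $d\tau_e\in\mm/\mm^2$ are nonzero and, for every nonconstant $\epsilon\in\{\pm1\}^{\mathsf E}$, there are $c_e\in\C$ with
\[
\sum c_e\tau_e\in\mm I\qquad\text{and}\qquad\sum\epsilon_ec_e\,d\tau_e\neq0 .
\]
\end{defn}

This property is preserved if we adjoin variables to $R$, multiply the $\tau_e$ by units, or change them by elements of $\mm I$.

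\begin{lem}\label{squares}
If $(\tau_e)$ is sign-rigid, then $\Sigma(R/(\tau_e)_e)\subset\Sigma(R/(\tau_e^2)_e)$.
\end{lem}

\begin{proof}
The generators embed $N_I$ in $\C^{\mathsf E}$. Let $y\in\Cone_I$. After translating $y$ by a general element of $T_I$, all its coordinates are nonzero, and $\epsilon y\notin N_I$ for every nonconstant $\epsilon$. Squaring the homogeneous coordinates defines a finite birational morphism of integral schemes $\Bl_{(\tau_e)}\to\Bl_{(\tau_e^2)}$. It is unramified at $[y]$, and $[y]$ is the only point of its fibre. By Nakayama's lemma it is an isomorphism at $[y]$.
\end{proof}

For the last lemma, let $(Y,o)$ be a smooth pointed variety, $Q$ and $P$ vector spaces with $r=\dim Q\geq2$, and $f\colon Y\to\Hom(Q,P)$ a morphism with $f(o)=0$. Let $I$ be the ideal of entries of $f$ and $Z$ its zero scheme. We use the notation above for $R=\widehat\OO_{Y,o}$. Then $N_I\subset\Hom(Q,P)$, and $T_I$ is the image of $df_o$.

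Fix $j\in\{0,1\}$. Let $Y^\circ\subset Y$ be the locus where $f$ has rank $r-j$, and let $\widetilde Y\subset Y\times\Gr(r-j,P)$ be the reduced closure of the graph of $\im f$ over $Y^\circ$. We call $y\in N_I$ \emph{good} if
\[
\rk y=r-j\qquad\text{and}\qquad N_I\cap\Hom(Q,\im y)=\C y .
\]

\begin{lem}\label{grass}
Assume that $T_I$ contains a good element. If $j=1$, assume also that $\{y(q):y\in T_I\}=P$ for every nonzero $q\in Q$. Then every type in $\Sigma(Z,o)$ occurs at a point of $\widetilde Y$ over $o$, at which the preimage of $Z$ is a Cartier divisor.
\end{lem}

\begin{proof}
Let $\mathcal D\subset\Hom(Q,P)$ be the smooth locus of maps of rank $r-j$. Its normal space at $y$ is $\Hom(\ker y,\coker y)$, so every translate of $T_I$ is transverse to $\mathcal D$. Hence $\mathcal D\cap N_I\to N_I/T_I$ is smooth. The good elements form an open subset of $\mathcal D\cap N_I$ which is stable under scaling. Its image in $N_I/T_I$ is open, stable under scaling, and contains $0$, so it is everything. By \eqref{product}, a given type in $\Sigma(Z,o)$ is therefore attained at a good $y\in\Cone_I$.

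Let $\mathcal B$ be the scheme-theoretic preimage of $\P\mathcal D$ in $\Bl_IY\subset Y\times\P\Hom(Q,P)$. By \eqref{product} and transversality, the preimage of $\mathcal D$ under $f/t\colon\RR_I\to\Hom(Q,P)$ is formally smooth over $\RR_{I_0}$ at $y$. So $\mathcal B$ has the given type at $(o,[y])$. It is also reduced there, and the exceptional divisor restricts to a Cartier divisor. Thus, near this point, $\mathcal B$ is the reduced closure of $Y^\circ$, and taking images defines a morphism $\mathcal B\to\widetilde Y$.

We construct a local inverse. Let $(S,\mathfrak n)$ be the local ring of $\widetilde Y$ at $(o,\im y)$, and $J=IS$. The class of $f$ in $\Hom(Q,P)\otimes J/\mathfrak nJ$ lies in $N_I\otimes J/\mathfrak nJ$ by the definition of $N_I$. It also lies in $\Hom(Q,\im y)\otimes J/\mathfrak nJ$, because $f$ takes values in the universal subbundle. Since $y$ is good, it lies in $y\otimes J/\mathfrak nJ$. The entries of $f$ generate $J$, so $J$ is principal, and $f=t\tilde y$ for a generator $t$ of $J$ and a matrix $\tilde y$ with value $y$ at the closed point. The element $t$ is not a zero divisor, since $Y^\circ$ is dense in $\widetilde Y$. So $[\tilde y]$ defines the inverse.
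\end{proof}

\section{Walls and chambers}\label{walls}

In this section we construct the walls and describe the adjacent moduli spaces. Fix $s>0$. We consider complexes
\begin{equation}\label{complex}
\OO(-3)\otimes B\xrightarrow{d_2}\OO(-1)\otimes U\xrightarrow{d_1}\OO\otimes A
\end{equation}
in degrees $-2,-1,0$, where $B,U,A$ are vector spaces of dimensions $b,u,a$. Describing Bridgeland moduli spaces by quivers is a standard method; see \cite{ABCH,M,Sch}. The use of the roots of a cubic in the next lemma follows the point of view of Li \cite{Li}.

Put $c=6s+1>1$. For $\lambda\in\mathbb R$, the value of $-6(\operatorname{Re}Z_{\alpha,\beta,s}+\lambda\operatorname{Im}Z_{\alpha,\beta,s})$ on $\OO(k)$ is
\[
\Pi(k)=x^3-3\lambda x^2-c\alpha^2x+3\lambda\alpha^2,\qquad x=k-\beta .
\]

\begin{lem}\label{corner}
There is a point $(\alpha_*,\beta_*,\lambda_*)$ at which $\Pi(k)=k(k+1)(k+3)$, and near which $(\alpha,\beta,\lambda)\mapsto\Pi$ is a local diffeomorphism to the space of monic cubics. For $\sigma_*=\sigma_{\alpha_*,\beta_*,s}$, the objects $\OO$, $\OO(-1)[1]$, $\OO(-3)[2]$ have the same phase $\varphi\in(0,1)$.
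\end{lem}

\begin{proof}
With $\gamma=\beta+1$, the conditions on the coefficients are
\[
3\lambda=-(1+3\gamma),\qquad \alpha^2=\frac{\gamma(2+\gamma)(1-\gamma)}{1+3\gamma},\qquad c=\frac{(1+3\gamma)(2-2\gamma-3\gamma^2)}{\gamma(2+\gamma)(1-\gamma)} .
\]
The last expression tends to $+\infty$ as $\gamma\to0^+$ and equals $1$ at $\gamma=\frac12$. So there is a solution with $0<\gamma<\frac12$, and it has $\alpha^2<\frac23$ and $18\lambda^2>2$. The Jacobian with respect to $(\alpha^2,\beta,\lambda)$ is a nonzero constant times
\[
18\lambda^2+c(c-3)\alpha^2>2-\tfrac94\cdot\tfrac23>0 .
\]
Finally $\Pi(\beta\pm\alpha)=\pm(1-c)\alpha^3$, which forces $-3<\beta-\alpha<-1<\beta+\alpha<0$. By Theorem \ref{known} the three objects lie in the heart, and they have slope $\lambda_*$.
\end{proof}

\begin{lem}\label{slice}
The category of $\sigma_*$-semistable objects of phase $\varphi$ is the category of complexes \eqref{complex} and chain maps.
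\end{lem}

\begin{proof}
The phase of $\OO(k)$ increases strictly with $k$. Suppose that $E$ is stable of phase $\varphi$ and is none of the three objects of Lemma \ref{corner}. Comparing phases, $\Hom(\OO(k),E[i])$ vanishes if $k\geq0$ and $i\leq0$, and also if $k=-1$ and $i\leq-1$. Its dual $\Hom(E,\OO(k-4)[3-i])$ vanishes if $k\leq1$ and $i\geq1$. So $E$ is right orthogonal to $\OO$ and $\OO(1)$, and $\chi(\OO(-1),E)\geq0$. Hence
\[
[E]=m[\OO(-2)]+m'[\OO(-1)]\quad\text{with}\quad m'\geq0 .
\]
But $\OO(-1)$ has phase $\varphi-1$, and the phase of $\OO(-2)$ lies strictly between $\varphi-2$ and $\varphi-1$. The central charge of $E$ then gives $m=0$ and $m'<0$, a contradiction.

So the category is the extension closure of the three objects. As $(\OO(-3),\OO(-1),\OO)$ is a strong exceptional collection, morphisms in the derived category between complexes of these bundles are chain maps up to homotopy. There are no nonzero homotopies between complexes \eqref{complex}, and the lemma follows.
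\end{proof}

By the relative form of Beilinson's decomposition \cite{Be}, a family of such objects is a complex \eqref{complex} in which $B,U,A$ are vector bundles on the base.

We view the differentials as linear maps $d_2\colon S^2V^*\otimes B\to U$ and $d_1\colon U\to V\otimes A$. They form a complex exactly when their composite, an element of $S^2V\otimes V\otimes\Hom(B,A)$, lies in $H\otimes\Hom(B,A)$. Thus a complex \eqref{complex} is the same as a Kronecker module $K\colon H^*\otimes B\to A$ together with a factorization through $U$ of the map
\[
\kappa_K\colon S^2V^*\otimes B\to V\otimes A,\qquad q\mapsto\sum_ix_i\otimes K(\partial_i\cdot q).
\]
Here $p\cdot q\in H^*\otimes B$ is defined by the surjection $S^2V^*\otimes V^*\to H^*$, whose kernel consists of the symmetric tensors.

Assume from now on that $a$ and $b$ are positive and coprime. The module $K$ is \emph{stable} if $ab'-ba'<0$ for every nonzero proper submodule of dimension $(b',a')$. By \cite{Ki}, stable modules have a fine moduli space $\mathsf N$. If nonempty, it is smooth, irreducible and projective of dimension $20ab-a^2-b^2+1$.

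\begin{prop}\label{wall}
Let $v$ be the class of \eqref{complex}. There are $\sigma_0$ on the numerical wall $\lambda_{\alpha,\beta,s}(\OO(-1)[1])=\lambda_{\alpha,\beta,s}(v)$, and $\sigma_\pm$ in the adjacent chambers, such that:
\begin{enumerate}
\item $\MM_{\sigma_0}(v)$ is the subscheme of $\mathsf N$ where $\rk\kappa_K\leq u$;
\item $\MM_{\sigma_-}(v)$ is the scheme of pairs of $K\in\mathsf N$ and a subspace of $\ker\kappa_K$ of dimension $10b-u$;
\item $\MM_{\sigma_+}(v)$ is the scheme of pairs of $K\in\mathsf N$ and a subspace of $V\otimes A$ of dimension $u$ which contains $\im\kappa_K$.
\end{enumerate}
All $\sigma_\pm$-semistable objects of class $v$ are stable.
\end{prop}

\begin{proof}
By the support property, $\sigma_*$-semistable objects of bounded mass have only finitely many classes. So, for $\sigma=\sigma_{\alpha,\beta,s}$ near $\sigma_*$, a $\sigma$-semistable object of bounded mass and phase near $\varphi$ has all its $\sigma_*$-Harder--Narasimhan factors of phase $\varphi$. This applies to $\sigma$-semistable objects of class $v$, and to the $\sigma$-stable factors of any complex \eqref{complex} of class $v$. By Lemma \ref{slice}, $\sigma$-(semi)stability in class $v$ is therefore King's (semi)stability of complexes \eqref{complex} for the weight
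\[
\theta=-\operatorname{Re}Z_{\alpha,\beta,s}-\lambda_{\alpha,\beta,s}(v)\operatorname{Im}Z_{\alpha,\beta,s},
\]
where a subcomplex with $\theta>0$ destabilizes. By Lemma \ref{corner}, $(\alpha,\beta)\mapsto\theta$ is a local diffeomorphism onto a neighbourhood of $0$ in the plane of weights vanishing on $(b,u,a)$. Let $\sigma_0$ and $\sigma_\pm$ correspond to small positive multiples of
\[
\theta_0(b',u',a')=ab'-ba',\qquad \theta_\pm=\theta_0\pm\varepsilon(bu'-ub'),\qquad 0<\varepsilon\ll1 .
\]

A subcomplex gives a submodule of $K$. Every submodule $(B',A')$ arises in this way, with $U'=d_2(S^2V^*\otimes B')$. So a complex is $\theta_0$-semistable if and only if $K$ is stable. In that case the subcomplexes with $\theta_0=0$ are $(0,U',0)$ with $U'\subset\ker d_1$, and $(B,U',A)$ with $U'\supset\im d_2$. Hence $\theta_-$-semistability and $\theta_-$-stability both mean that $K$ is stable and $d_2$ is surjective. For $\theta_+$ they mean that $K$ is stable and $d_1$ is injective. This proves (2) and (3). Part (1) follows from the first and second fundamental theorems of invariant theory for $\mathrm{GL}(U)$.
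\end{proof}

Both $\MM_{\sigma_\pm}(v)\to\MM_{\sigma_0}(v)$ are isomorphisms over the open set $\MM^\circ$ where $\rk\kappa_K=u$. We let $\Mt$ be the closure of $\MM^\circ$ in $\MM_{\sigma_+}(v)$. We will use two kinds of dimension vectors:
\[
\text{(A)}\quad u=10b,\ \ a=9b+1;\qquad\qquad\text{(B)}\quad u=10b-1,\ \ a>17b .
\]

\begin{prop}\label{smoothA}
In case \textup{(A)}, we have $\MM_{\sigma_-}(v)=\MM_{\sigma_0}(v)=\mathsf N$. If $\mathsf N$ is nonempty, its general point is $\II_{C'}(7b)$ for a smooth connected curve $C'$.
\end{prop}

\begin{proof}
The first claim is Proposition \ref{wall}. The $\sigma_-$-stable objects are complexes $\mathcal F\otimes B\to\OO\otimes A$, where $\mathcal F^\vee=\ker(S^2V\otimes\OO(1)\to\OO(3))$. This bundle has rank $9$ and first Chern class $7$, and it is generated by its space of sections $H$. By Bertini's theorem for degeneracy loci, a general map has cokernel $\II_{C'}(7b)$ with $C'$ a smooth curve, of degree $(49b^2+b)/2$. Since $H^1(\mathcal F^\vee(7b-4))=0$, Serre duality gives $H^1(\II_{C'})=0$. So $C'$ is connected.
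\end{proof}

\begin{lem}\label{inj}
Let $a>17b$, let $K$ be stable, and let $q,q'\in\ker\kappa_K$ with $q\neq0$. Then $\dim V^*\cdot q=4$. If $V^*\cdot q'\subset V^*\cdot q$, then $q'\in\C q$.
\end{lem}

\begin{proof}
If $p\cdot q=0$ with $p\neq0$, then $q\otimes p$ is symmetric, so $q=p^2\otimes w$ for some $w\in B$. As $K$ kills the three-dimensional space $V^*\cdot q$, the vector $w$ generates a submodule of dimension $(1,a')$ with $a'\leq17$. This contradicts stability.

For the second claim, write $p\cdot q'=g(p)\cdot q$ with $g\in\End(V^*)$. An eigenvector $p$ of $g$, with eigenvalue $z$, satisfies $p\cdot(q'-zq)=0$. So $q'=zq$ by the first claim.
\end{proof}

\begin{prop}\label{smoothB}
In case \textup{(B)}, assume that $\dim\ker\kappa_K\geq2$ for some stable $K$. Then $\MM_{\sigma_-}(v)$ is smooth and irreducible, $\MM_{\sigma_0}(v)$ is normal, and $\phi$ is a small contraction of relative Picard rank $1$.
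\end{prop}

\begin{proof}
Let $\mathcal P$ be the scheme of pairs $(K,[q])$, where $K$ is a stable linear map $H^*\otimes B\to A$ and $K(V^*\cdot q)=0$. By Lemma \ref{inj}, it is open in a vector bundle of rank $(20b-4)a$ over an open subset of $\P^{10b-1}$. The space $\MM_{\sigma_-}(v)$ is its quotient by the free action of $(\mathrm{GL}(B)\times\mathrm{GL}(A))/\mathbb G_m$, a group whose character lattice has rank one. So $\MM_{\sigma_-}(v)$ is smooth and irreducible, of Picard rank at most $2$.

If $q,q'\in\ker\kappa_K$ are independent, then $K$ kills $V^*\cdot q+V^*\cdot q'$, which has dimension at least $5$ by Lemma \ref{inj}. The choice of $q'$ modulo $q$ has $10b-2$ parameters. So the complement of $\MM^\circ$ in $\MM_{\sigma_-}(v)$ has codimension at least $a-10b+2\geq2$, and $\phi$ is birational and small. It follows that $\MM_{\sigma_0}(v)$ has the expected codimension $4a-10b+1$ in $\mathsf N$. It is therefore Cohen--Macaulay. It is smooth in codimension one, hence normal. By assumption $\phi$ contracts a curve. Since its target is projective, its relative Picard rank is $1$.
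\end{proof}

\section{Space curves with prescribed normal cones}\label{curves}

The goal of this section is the following theorem.

\begin{thm}\label{universal}
Let $(X,p)$ be as in Theorem \ref{main}, with $p$ a singular point. There is an integral non-planar curve $C\subset\P^3$ such that the type of $(X_\C,p)$ lies in $\Sigma(\Hilb(\P^3),[C])$.
\end{thm}

\subsection{Configurations of lines}
An \emph{incidence scheme} parametrizes distinct marked points and distinct marked lines in $\P^2$, where for each point and each line it is prescribed whether they are incident. Any two marked lines must meet in a marked point, and each marked line must contain at least three marked points.

\begin{thm}[Mn\"ev--Sturmfels universality, \cite{LV}]\label{mnev}
Every pointed scheme of finite type over $\mathbb Z$ is related to a pointed incidence scheme by a chain of smooth morphisms.
\end{thm}

In \cite{LV} four of the points are also fixed, which only removes a factor $\mathrm{PGL}_3$. By spreading out and changing base, the singularity type of a scheme over $\Qb$ at any complex point occurs on a complex incidence scheme.

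A \emph{bipartite configuration} is a finite set of distinct lines $\ell_i$, $m_j$ in $\P^3$, such that the $\ell_i$ are pairwise disjoint and the $m_j$ are pairwise disjoint. Let $\mathsf E$ be its set of intersection points. The configuration is a point of a product $\mathbb G$ of Grassmannians of lines. For $e\in\mathsf E$, let $f_e\in\widehat\OO_{\mathbb G}$ be the local equation of the smooth divisor on which the two lines through $e$ continue to meet.

\begin{prop}\label{lines}
Every non-smooth singularity type of a complex incidence scheme is the type of $\widehat\OO_{\mathbb G}/(f_e)_e$ for a bipartite configuration such that $(f_e)$ is sign-rigid.
\end{prop}

\begin{proof}
A \emph{grid} consists of at least three lines from each ruling of a smooth quadric. Over any local Artin $\C$-algebra, three disjoint lines lie on a unique quadric, and a line meeting all three lies on it too. So the deformations of a grid which preserve its incidences are the deformations of the quadric together with lines in its rulings.

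\emph{Step 1: from $\A^2$ to $\A^4$.} Take a plane configuration of the given type. Discard the points on no marked line, and choose an affine chart containing the others. As the type is not smooth, three of the marked lines form a triangle. Every other marked line meets this triangle in at least two marked points. So, over any Artin base, a function on the marked points which is affine along each marked line is the restriction of a unique affine function on $\A^2$. Hence the scheme of tuples of points in $\A^4=\A^2\times\A^2$ with the same collinearities is locally a vector bundle over that for $\A^2$, and it has the given type. Identify $\A^4$ with the space of $2\times2$ matrices by a general linear isomorphism. Then all differences of distinct marked points are invertible.

\emph{Step 2: the lines.} The graph of a matrix $M$ is a line $\ell_M\subset\P(\C^2\oplus\C^2)$, and these are exactly the lines disjoint from $\ell_\infty=\P(0\oplus\C^2)$. We start with $\ell_\infty$ and the $\ell_M$ for the marked points $M$. They are pairwise disjoint. A marked line $\{M+tM'\}$ gives the smooth quadric
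\[
\{(z,z'):\det(z'-Mz,\,M'z)=0\}.
\]
One of its rulings consists of $\ell_\infty$ and the lines $\ell_{M+tM'}$. For each marked line in turn, add four general lines of the other ruling. They meet $\ell_\infty$ and the lines of the marked points on that marked line, and no other line already chosen. By the description of grids, the new incidences impose exactly the collinearities of Step 1, and each new line contributes one free parameter. So the type is unchanged.

\emph{Step 3: linking the grids.} For each pair of marked lines, choose lines $m,m'$ added for them in Step 2. The chain $m\cup\ell_\infty\cup m'$ is cut out by a net of quadrics. A general member of the net is smooth and contains no other line already chosen. Complete the chain to a $4\times4$ grid by five general lines on it. These meet no line outside this grid. They contribute $2+5$ free parameters, so the type is again unchanged.

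\emph{Step 4: sign-rigidity.} The $16$ equations of a $4\times4$ grid define a smooth germ of dimension $17$ in a smooth germ of dimension $32$. By the first paragraph, any $15$ of them define the same germ; this is the classical sixteen-point theorem. So their differentials satisfy a unique relation $\sum c_e\,df_e=0$ up to scale, and all $16$ coefficients are nonzero. Since the germ is smooth, $\sum c_ef_e\in\mm I$, where $I=(f_e)_{e\in\mathsf E}$. By construction, any two points of $\mathsf E$ are joined by a chain of $4\times4$ grids in which consecutive grids share a point of $\mathsf E$. So a nonconstant $\epsilon\in\{\pm1\}^{\mathsf E}$ is nonconstant on one of these grids, and for this grid $\sum\epsilon_ec_e\,df_e\neq0$.
\end{proof}

\subsection{Double lines}
Given a bipartite configuration, choose on each $\ell=\ell_i$ a double structure $D_\ell$ with $\II_\ell/\II_{D_\ell}\cong\OO_\ell(1)$. It is given by a surjection $\II_\ell/\II_\ell^2=\OO_\ell(-1)^{\oplus2}\to\OO_\ell(1)$. We take this general, so that no $m_j$ is tangent to $D_\ell$. Let $\Gamma$ be the scheme-theoretic union of the $D_\ell$ and the $m_j$.

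For one double line and one line, $\Gamma$ lies on a nonreduced component of the Hilbert scheme found by Martin-Deschamps and Perrin \cite{MDP}; see also \cite{N}. We need the exact equations for every configuration.

\begin{prop}\label{ribbon}
There are a power series ring $(R,\mm)$ over $\widehat\OO_{\mathbb G}$ and elements $\tau_e\in R$ such that
\[
\widehat\OO_{\Hilb(\P^3),[\Gamma]}\cong R/(\tau_e^2)_{e\in\mathsf E}.
\]
The $\tau_e$ and the $f_e$ generate the same ideal $I$ of $R$, and each $\tau_e$ is a unit multiple of $f_e$ modulo $\mm I$.
\end{prop}

\begin{proof}
We study embedded deformations of $\Gamma$ over local Artin $\C$-algebras $S$, in the analytic topology.

\emph{Step 1: a normal form.} At $e\in\mathsf E$ there are coordinates in which $D_\ell=\{z=y^2=0\}$ and the other line is $m=\{x=y=0\}$. The ideal $(xz,yz,y^2)$ of $\Gamma$ is generated by the maximal minors of
\begin{equation}\label{HB}
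\begin{pmatrix}z&y-\tau&\gamma\\ \mu&x&y+\tau\end{pmatrix}
\end{equation}
with $\tau=\mu=\gamma=0$. We claim that every deformation over $S$ is given, in suitable lifts of the coordinates, by \eqref{HB} with $\tau,\mu\in\mm_S$ and $\gamma\in\mm_S\{x\}$. Moreover, such a normal form over a quotient of $S$ extends to one over $S$.

By the Hilbert--Burch theorem, deformations come from lifts of the matrix. By induction on the length of $S$, it suffices to reduce first-order perturbations $(n_{ij})$. Modulo changes of coordinates, these are described by the triples $(n_{23}-n_{12},n_{13},n_{21})$. Row and column operations give all multiples of
\[
(\pm x,y,0),\ (y,0,0),\ (z,0,0),\ (0,z,0),\ (0,0,x),\ (0,0,y),\ (0,0,z).
\]
The quotient by these is $\C\oplus\C\{x\}\oplus\C$, which proves the claim. Where $x\neq0$, the deformation \eqref{HB} has equations
\begin{equation}\label{offnode}
z=\mu(y-\tau)/x,\qquad y^2=\tau^2+\gamma x .
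\end{equation}

\emph{Step 2: every global deformation is locally trivial outside $\mathsf E$, and has $\gamma=0$ and $\tau^2=0$ at each point of $\mathsf E$.} Suppose that this holds over $S/J$, where $\mm_SJ=0$. The obstruction to local triviality over $S$ along $\ell\setminus\mathsf E$ is a section of $\mathcal T^1_{D_\ell}\otimes J$. Here $\mathcal T^1_{D_\ell}$, the normal sheaf modulo vector fields, is the line bundle on $\ell$ locally generated by $y^2\mapsto1$. Thus
\[
\mathcal T^1_{D_\ell}=(\II_\ell/\II_{D_\ell})^{\otimes-2}\cong\OO_\ell(-2).
\]
Near $e$ the section is $\tau^2+\gamma x$, by \eqref{offnode}. So it extends to all of $\ell$, and therefore vanishes. This proves the claim over $S$.

\emph{Step 3: the underlying lines.} Suppose in addition that $\tau\mu=0$ at each point of $\mathsf E$. Outside $\mathsf E$, the relative singular scheme of the deformed double line is a deformation of $\ell$. Near $e$ it is $\{y=0,\ z=-\tau\mu/x\}$, and the deformation of $m\setminus\mathsf E$ is $\{y=-\tau,\ x=-2\tau\mu/z\}$. They extend across $e$ as
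\[
\{y=z=0\}\qquad\text{and}\qquad\{x=y+\tau=0\}.
\]
We obtain a morphism $\Spec S\to\mathbb G$. The two lines intersect in $\Spec S/(\tau)$, so $f_e$ pulls back to a unit multiple of $\tau$.

\emph{Step 4: a vanishing.} Let $\mathcal T$ be the subsheaf of the normal sheaf of $\Gamma$ consisting of the first-order deformations which are locally trivial outside $\mathsf E$. By Step 2, $H^0(\mathcal T)$ is the tangent space of the Hilbert scheme. The construction of Step 3 is local, and gives a map to the normal bundles of the lines,
\[
\mathcal T\longrightarrow\bigoplus_i\mathcal N_{\ell_i}\oplus\bigoplus_j\mathcal N_{m_j}.
\]
This map is surjective. Outside $\mathsf E$ this is clear from vector fields. At $e$, the vector fields give $(\partial_z,0)$, $(0,\partial_x)$ and $(\partial_y,\partial_y)$, and the parameter $\tau$ gives $(0,-\partial_y)$.

The kernel is supported on the $\ell_i$. On $\ell\setminus\mathsf E$ it is $\mathcal Hom(\II_{D_\ell}/\II_\ell^2,\II_\ell/\II_{D_\ell})\cong\OO_\ell(4)$, locally generated by $y\partial_z$. This generator lies in the kernel at $e$ as well. So the kernel contains $\bigoplus\OO_{\ell_i}(4)$ with a quotient of finite length, and its $H^1$ vanishes. Hence $H^1(\mathcal T)=0$, and $H^0(\mathcal T)$ surjects onto the tangent space of $\mathbb G$.

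\emph{Step 5: the equations.} Write the complete local ring as $R/\mathfrak a$, with $R$ a power series ring over $\C$ and $\mathfrak a\subset\mm^2$. Choose compatible normal forms for the universal family, and lift their parameters to $\tau_e,\mu_e\in\mm$. By Step 2, $\mathfrak b=(\tau_e^2)_e$ is contained in $\mathfrak a$. For $n\geq2$ consider
\[
S=R/(\mathfrak b+\mm\mathfrak a+\mm^n)\longrightarrow R/(\mathfrak a+\mm^n),
\]
whose kernel $J$ is killed by $\mm$. The universal family lifts locally to $S$: trivially outside $\mathsf E$, and by \eqref{HB} with $\gamma=0$ at $\mathsf E$. All these lifts are locally trivial outside $\mathsf E$, so they differ by a cocycle in $\mathcal T\otimes J$. By Step 4 there is a global lift. It gives a homomorphism $R\to S$ which kills $\mathfrak a$ and agrees with the projection modulo $J$. Two such homomorphisms agree on $\mm^2$, so the projection kills $\mathfrak a$. As $n$ is arbitrary, $\mathfrak a=\mathfrak b+\mm\mathfrak a$, and thus $\mathfrak a=\mathfrak b$.

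Put $I=(\tau_e)_e$. Both $\tau_e^2$ and $\tau_e\mu_e$ lie in $\mm I$, so Step 3 gives a homomorphism $\widehat\OO_{\mathbb G}\to R/\mm I$ which sends $f_e$ to a unit multiple of $\tau_e$. Lift it to $R$. By Step 4 the lift is formally smooth, and by Nakayama's lemma the $f_e$ generate $I$.
\end{proof}

\subsection{Integral curves}

\begin{proof}[Proof of Theorem \ref{universal}]
Take $Z_0$ from Lemma \ref{tougeron}. It is singular at $p$, since $\Sigma$ of a smooth germ contains only the smooth type. Apply Theorem \ref{mnev} and Propositions \ref{lines} and \ref{ribbon} to it. The family $(\tau_e)$ is sign-rigid, so by Lemma \ref{squares} the type of $(X_\C,p)$ lies in $\Sigma(\Hilb(\P^3),[\Gamma])$.

The curve $\Gamma$ is Cohen--Macaulay and generically a local complete intersection. Let $\Delta$ be the intersection of two general surfaces of degree $k\gg0$ through $\Gamma$, and let $C$ be the linked curve. It is Cohen--Macaulay and has no component in common with $\Gamma$. By Bertini's theorem $\Delta\setminus\Gamma$ is smooth and irreducible, so $C$ is integral.

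Linkage works in flat families, and identifies the deformations of the pair $\Gamma\subset\Delta$ with those of $C\subset\Delta$ \cite{Kl}. We have $H^1(\II_\Gamma(k))=0$ and $H^1(\II_C(k))\cong H^1(\II_\Gamma(k-4))^*=0$. So the equations of $\Delta$ lift along any deformation of either curve, and both forgetful maps are smooth. Hence the Hilbert scheme has the same type at $[C]$ and at $[\Gamma]$. This type is not smooth, so $C$ is not a plane curve.
\end{proof}

\section{Exceptional locus}\label{exceptional}

In this section we prove Theorem \ref{second}. Fix an integral non-planar curve $C$ of degree $\delta$, and a line bundle $L_0$ on $C$ with $\chi(L_0(2))=1$. Put $L=L_0(n)$, where $n$ is a sufficiently large multiple of $5$. A flat deformation of $L$ as a sheaf on $\P^3$ is locally cyclic, so it is a line bundle on a deformation of $C$. Line bundles on curves are unobstructed. Hence $\Def(L)$ has the type of $(\Hilb(\P^3),[C])$.

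We will encode $L$ in a Kronecker module, in the spirit of \'Alvarez-C\'onsul and King \cite{AK}. For a stable module $K_0$, put
\[
Q=\ker\kappa_{K_0},\qquad U_0=\im\kappa_{K_0},\qquad P=\coker\kappa_{K_0},\qquad r=\dim Q .
\]
On a neighbourhood $Y$ of $K_0$ in $\mathsf N$ there are frames in which $\kappa=\mathrm{id}_{U_0}\oplus f$, with $f\colon Y\to\Hom(Q,P)$ and $f(K_0)=0$. We are in the setting of Lemma \ref{grass}, with $j=10b-u$. We have the following.
\begin{itemize}
\item By Proposition \ref{wall}, $\widetilde Y$ is the part of $\Mt$ over $Y$.
\item The scheme $Z=\{f=0\}$ parametrizes complexes \eqref{complex} with $\dim U=\dim U_0$, $d_2$ surjective and $d_1$ injective. So its completion at $K_0$ is $\Def(E_0)$, where $E_0$ is the complex with $U=U_0$.
\item $T_I$ consists of the maps $Q\to P$ induced by $\kappa_{K'}$, for all linear maps $K'\colon H^*\otimes B\to A$.
\end{itemize}

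\subsection{Classes of rank one}
Put $B^*=H^0(L)$ and define
\[
\KK_1=\ker(B^*\otimes\OO\to L),\qquad U_0^*=H^0(\KK_1(2)),\qquad \KK_2=\ker(U_0^*\otimes\OO(-2)\to\KK_1).
\]
As $L$ is $0$-regular, $\KK_1$ is $1$-regular and $\KK_2$ is $3$-regular. As $L$ is Cohen--Macaulay of codimension two, $\KK_2$ is locally free. Its rank is $9b-h^0(L(2))$. We have
\[
A_0^*:=H^0(\KK_2(3))=\ker\bigl(H\otimes B^*\to H^0(L\otimes\Omega(3))\bigr),\qquad\dim A_0=17b-5\delta .
\]
Let $A^*\subset A_0^*$ be a general subspace of dimension $a=9b+1$, and let $K_0\colon H^*\otimes B\to A_0\to A$ be the transpose of its inclusion in $H\otimes B^*$.

\begin{lem}\label{stableA}
The module $K_0$ is stable.
\end{lem}

\begin{proof}
Choose $H_1\subset H$ of dimension $4$ generating $\Omega(3)|_C$. For $n\gg0$, the map $H_1\otimes B^*\to H^0(L\otimes\Omega(3))$ is surjective. So the kernel of $H^*\otimes B\to A_0$ injects into $H_1^*\otimes B$. Hence, for any $B'\subset B$ of dimension $b'>0$, the image of $H^*\otimes B'$ in $A_0$ has dimension at least $16b'$. The linear maps $A_0\to A$ which have rank at most $9b'$ on this image have codimension at least
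\[
7b'(a-9b')>b'(b-b')=\dim\Gr(b',B).
\]
So for a general map, $\dim K_0(H^*\otimes B')\geq9b'+1$ for all nonzero $B'$. This is stability.
\end{proof}

\begin{lem}\label{ZA}
We have $\im\kappa_{K_0}=U_0$ and $Q^*=H^0(L(2))$, so $r=b+2\delta$. The completion of $Z$ at $K_0$ is formally smooth over $\Def(L)$, of relative dimension $a(17b-5\delta-a)$.
\end{lem}

\begin{proof}
Since $a\geq\rk\KK_2+3$, the space $A^*$ generates $\KK_2(3)$. So
\begin{equation}\label{pres}
\OO(-3)\otimes A^*\to\OO(-2)\otimes U_0^*\to\OO\otimes B^*\to L\to0
\end{equation}
is exact. A functional on $U_0^*$ which kills the image of $V^*\otimes A^*$ gives a map $\KK_1\to\OO(-2)$. This extends to $B^*\otimes\OO$, because $L$ has codimension two, and so it is zero. Hence the transpose of $\kappa_{K_0}$ has image $U_0^*$ and cokernel $H^0(L(2))$.

The first three terms of \eqref{pres} form $E_0^\vee(-3)$. By exactness in the middle, the cokernel of any deformation of this complex is a flat deformation of $L$. Conversely, a deformation of $L$ determines deformations of $B^*$, $U_0^*$ and $A_0^*$, by cohomology and base change. The only remaining datum is an arbitrary deformation of the subspace $A^*\subset A_0^*$.
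\end{proof}

\begin{lem}\label{goodA}
For $j=0$, the space $T_I$ contains a good element, and $\dim T_I\geq2$.
\end{lem}

\begin{proof}
Let $p$ be a smooth point of $C$. Let $w\in B$ be evaluation at $p$, so that $q_p=p^2\otimes w\in Q$ is evaluation at $p$ on $H^0(L(2))$. Let $A_p\subset A^*$ be the fibre at $p$ of the bundle $\ker(A^*\otimes\OO\to\KK_2(3))$. It has dimension $r+1$, and $p\otimes A_p\subset P^*$. We claim that
\begin{equation}\label{orth}
\langle y(q_p),\,p\otimes\zeta\rangle=0\qquad\text{for all }y\in N_I,\ \zeta\in A_p .
\end{equation}
Over the completion of $Z$, the point $p$ extends to a section of the deformed curve, $w$ to evaluation along this section, and $\zeta$ to a vector in the deformed kernel bundle. Extend these three vectors arbitrarily to the completion of $Y$. Since $p\cdot p^2=0$ in $H^*$, we have identically
\[
\langle\kappa(p^2\otimes w),\,p\otimes\zeta\rangle=0 .
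\]
In the frames where $\kappa=\mathrm{id}\oplus f$, the first components of $p^2\otimes w$ and of $p\otimes\zeta$ vanish on $Z$. So the pairing of their second components through $f$ lies in $I^2$. Replacing these components by their values at $K_0$ changes the pairing by an element of $\mm I$. This proves \eqref{orth}.

Let $V_p\subset V$ be the space of linear forms vanishing at $p$. Contraction with $p$ maps $H$ onto $V\cdot V_p\subset S^2V$, and
\[
V_p\cdot V\cdot H^0(L)=V_p\cdot H^0(L(1))=H^0(L(2)(-p))=q_p^\perp .
\]
The middle equality holds because the kernel of $V_p\otimes L(1)\to L(2)(-p)$ receives a generically surjective map from $\Lambda^2V_p\otimes L$, and so has no $H^1$. Therefore, as $y$ varies in $T_I$, the restriction of $y^t$ to $p\otimes A_p$ runs through all linear maps to $q_p^\perp$. In particular $\dim T_I\geq2$, and for general $y$ this restriction is onto $q_p^\perp$.

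Choose $r+1$ general points $p$ of $C$, so that any $r$ of the vectors $q_p$ form a basis of $Q$. Take $y\in T_I$ with $y^t(p\otimes A_p)=q_p^\perp$ for all of them. Then $y^t$ is surjective, so $y$ is injective. An element of $N_I$ with image in $\im y$ has the form $yg$ with $g\in\End(Q)$. By \eqref{orth} for $yg$, each $q_p$ is an eigenvector of $g$. So $g$ is a scalar.
\end{proof}

\subsection{Classes with a small contraction}
We now make a second construction, with new spaces $B$, $U_0$, $A$. Put
\[
D=\Hom(\Omega(2),L(3)),\qquad\GG=\ker\bigl(\Omega(2)\otimes D\twoheadrightarrow L(3)\bigr).
\]
The Quot scheme of $\Omega(2)\otimes D$ is smooth over $\Def(L(3))$ at this quotient, since $\Ext^1(\Omega(2),L(3))=0$. It is smooth over the deformations of $\GG$ as well. Indeed, $\Ext^1(\GG,\Omega(2))=0$, because $\Omega$ is exceptional and $\Ext^2(L(3),\Omega(2))=H^1(L\otimes T(-3))^*=0$. So $\Def(\GG)$ has the type of $(\Hilb(\P^3),[C])$.

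\begin{lem}\label{resB}
The sheaf $\GG$ is isomorphic to the complex $E_0$ of a surjective Kronecker module $K_0$, with
\begin{gather*}
B=H^0(L(2)),\qquad A=H^0(\GG)\subset\Lambda^2V\otimes D,\qquad P=H^0(\GG(1))\subset H\otimes D,\\
Q=H^0(L),\qquad G:=\ker K_0=H^0(L\otimes T(-1)).
\end{gather*}
The inclusions $Q\subset S^2V^*\otimes B$ and $G\subset H^*\otimes B$ are given by multiplication. We have
\[
\dim G=3b-5\delta,\qquad a=17b+5\delta,\qquad r=b-2\delta,\qquad\dim D=3b+\delta,\qquad\gcd(a,b)=1 .
\]
\end{lem}

\begin{proof}
By Beilinson's theorem \cite{Be}, $\GG$ is represented by a complex with $H^i(\GG\otimes\Omega^k(k))\otimes\OO(-k)$ in degree $i-k$. For $k=0,1$, the bundle $\Omega(2)\otimes\Omega^k(k)$ has only $H^0$, by the Euler sequence. Moreover $\Omega^k(k)$ is a quotient of a sum of copies of $T(-2)=\Omega^2(2)$, so the map $H^0(\Omega(2)\otimes\Omega^k(k))\otimes D\to H^0(L(3)\otimes\Omega^k(k))$ is onto for $n\gg0$. Thus only $i=0$ occurs for $k=0,1$. For $k=2$ all groups vanish, by the definition of $D$. For $k=3$ the only group is $H^1(\GG(-1))=H^0(L(2))$. So $\GG$ has a resolution \eqref{complex}.

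Twisting the resolution by $\OO(1)$ shows that $d_1$ is injective with cokernel $H^0(\GG(1))$. Twisting by $\OO(-3)$ shows that $d_2$ has kernel $H^1(\GG(-3))=H^0(L)$ and cokernel $H^2(\GG(-3))=0$. So the resolution is the complex $E_0$ of its Kronecker module $K_0$. With the Euler sequence it yields
\[
0\to\OO(-3)\otimes B\xrightarrow{K_0}\Omega\otimes A\to\OO(-1)\otimes P\to\GG\to0 .
\]
Tensor this with $\Omega^2=T(-4)$. The third term becomes acyclic. The first two have only $H^3$, and by Serre duality the map between these groups is $K_0\colon H^*\otimes B\to A$. Since $\Omega(2)\otimes\Omega^2$ is acyclic,
\[
\ker K_0=H^1(\GG\otimes\Omega^2)=H^0(L\otimes T(-1)),\qquad\coker K_0=H^2(\GG\otimes\Omega^2)=0 .
\]
The edge map $H^1(\GG\otimes\mathcal E)\to H^3(\mathcal E(-3))\otimes B$ is natural in the bundle $\mathcal E$. Applying this to the maps $\OO(-3)\to\OO(-1)$ and $\Omega^2\to\OO(-1)$ identifies the two inclusions with multiplication. The dimensions follow from Riemann--Roch. Finally, $b=1+n\delta$ is prime to $5\delta$.
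\end{proof}

Choose the coordinates so that the lines $x_0=x_1=0$ and $x_2=x_3=0$ are disjoint from $C$.

\begin{lem}\label{stableB}
The module $K_0$ is stable.
\end{lem}

\begin{proof}
Let $B'\subset B$ be a nonzero proper subspace of dimension $b'$, and $G'=G\cap(H^*\otimes B')$. As $K_0$ is surjective, it is enough to show that
\begin{equation}\label{ratio}
\dim G'/b'<3-5\delta/b .
\end{equation}
Put
\[
B_1=\{w\in H^0(L(1)):Vw\subset B'\},\qquad B_0=\{w\in H^0(L):x_0w,\,x_1w\in B_1\},
\]
of dimensions $b_1$ and $b_0$. Each $\omega_{ij}$ maps $G'$ to $B_1$. An element of $G'$ killed by $\omega_{01}$ has the form $w_2\partial_2+w_3\partial_3$ with $w_2,w_3\in H^0(L)$. Applying $\omega_{02},\omega_{12},\omega_{03},\omega_{13}$ shows that $w_2,w_3\in B_0$. So $\dim G'\leq b_1+2b_0$. We may assume that $B_1\neq0$.

Let $\pi=[x_0:x_1]\colon C\to\P^1$, and let $\rho\leq\delta$ be the rank of the subsheaf of $\pi_*L(1)$ generated by $B_1$. Put $B_2=x_0B_1+x_1B_1$. On $\P^1$, the map
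\[
B_1\otimes\OO(-1)\to B_2\otimes\OO,\qquad w\mapsto x_0w\otimes x_1-x_1w\otimes x_0,
\]
is injective, and its cokernel maps onto a subsheaf of $\pi_*L(2)$ of rank $\rho$. So $\dim B_2\geq b_1+\rho$. Since $B_0$ embeds in the kernel of $B_1^{\oplus2}\to B_2$, we get $b_0\leq b_1-\rho$. Hence
\[
\dim G'\leq3b_1-2\rho,\qquad b'\geq b_1+\rho .
\]
If $\rho=\delta$, then $\dim G'\leq3b'-5\delta$, and \eqref{ratio} follows from $b'<b$.

Suppose that $\rho<\delta$. Then $VB_1\neq B_2$. Otherwise the $\C(\P^1)$-span of $B_1$ would be stable under all $x_i/x_0$, hence under $\C(C)$, and would have dimension $\delta$. So $b'\geq b_1+\rho+1$. Also $\pi_*L(1)=(\pi_*L_0(1))(n)$, and a subsheaf of rank $\rho$ embeds in a sum of $\rho$ of its line bundle summands. So $b_1\leq\rho(n+k)$ for a constant $k$ independent of $n$ and $B'$. Therefore, for $n\gg0$,
\[
\frac{\dim G'}{b'}\leq3-\frac{5\rho+3}{b_1+\rho+1}\leq3-\frac{5+3/\delta}{n+k+2}<3-\frac5n<3-\frac{5\delta}b .\qedhere
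\]
\end{proof}

Put $W=H^0(L(-1))$. The Euler sequence gives $G=(V^*\otimes Q)/W$, where $w\in W$ is identified with $\sum\partial_i\otimes x_iw$. Fix a nonzero $q_0\in Q$.

\begin{lem}\label{scalar}
If $g\in\End(Q)$ satisfies $(1\otimes g)W\subset W+V^*\otimes q_0$, then $g$ is the sum of a scalar and a map with image in $\C q_0$.
\end{lem}

\begin{proof}
There are $g'\in\End(W)$ and a functional $\chi$ on $V\otimes W$ with
\[
g(xw)=x\,g'(w)+\chi(x\otimes w)\,q_0\qquad(x\in V,\ w\in W).
\]
Let $\KK=\ker(W\otimes\OO\to L(-1))$. As $L(-1)$ is $0$-regular, $\KK$ has a linear presentation
\[
W_2\otimes\OO(-2)\to W_1\otimes\OO(-1)\to\KK\to0,\qquad W_1=\ker(V\otimes W\to Q).
\]
On $W_1\otimes\OO(-1)$, the map to $L(-1)$ induced by $g'$ is $-\chi\,q_0$. So the composite of $W_2\otimes\OO(-2)\to W_1\otimes\OO(-1)$ with $\chi$ is given by linear forms vanishing on $C$. These are zero, because $C$ is not planar. Hence $\chi$ defines a map $\KK\to\OO(-1)$. This extends to $W\otimes\OO$, because $L$ has codimension two, and so it is zero. Thus $g'$ preserves $\KK$ and induces an endomorphism of $L(-1)$. So $g'$ is a scalar. The lemma follows, since $VW=Q$.
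\end{proof}

\begin{lem}\label{goodB}
For $j=1$, the hypotheses of Lemma \ref{grass} hold.
\end{lem}

\begin{proof}
For a linear map $\eta\colon V^*\otimes Q\to A$, define $y_\eta\colon Q\to P$ by $y_\eta(q)=\sum x_i\,\eta(\partial_i\otimes q)$. Then
\[
T_I=\{y_\eta:\eta|_W=0\}.
\]
By Lemma \ref{inj}, $W\cap(V^*\otimes q)=0$ for $q\neq0$. So $\{y(q):y\in T_I\}=P$.

To find a good element, put $S=H^0(L\otimes T(-3))$. The multiplication maps $S\to H^*\otimes Q$ and $S\to\Lambda^2V^*\otimes W$ induce, by transposition,
\[
\Theta\colon Q^*\otimes H\otimes D\to S^*\otimes D,\qquad\Theta'\colon W^*\otimes\Lambda^2V\otimes D\to S^*\otimes D .
\]
Associativity of multiplication gives $\Theta(y_\eta)=\Theta'(\eta|_W)$. So $\Theta$ kills $T_I$, and $\Theta(N_I)$ has dimension at most $\nu=\dim N_I/T_I$. The number $\nu$ depends only on the type of $(\Hilb(\P^3),[C])$, and not on $n$.

The forms $\omega_{01}$ and $\omega_{23}$ are independent at every point of $C$. So $(\omega_{01},\omega_{23})\colon S\to W^{\oplus2}$ is surjective for $n\gg0$. Hence $\Theta'$ is injective on $W^*\otimes A'$, where
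\[
A'=A\cap\bigl(\langle\omega_{01},\omega_{23}\rangle\otimes D\bigr),\qquad\dim A'\geq2\dim D-h^0(L(3))=5b+\delta .
\]
The preimage $\Xi$ of $\Theta(N_I)$ in $W^*\otimes A'$ therefore has dimension at most $\nu$. Cutting $A'$ by at most $\nu$ hyperplanes, we find $A''\subset A'$ with $\Xi\cap(W^*\otimes A'')=0$. Thus
\begin{equation}\label{test}
\im\eta\subset A''\ \text{ and }\ y_\eta\in N_I\quad\Longrightarrow\quad\eta|_W=0 .
\end{equation}

For $n\gg0$ we have $\dim A''\geq\dim G$. Choose $\eta\colon V^*\otimes Q\to A''$ with kernel exactly $W+V^*\otimes q_0$, and put $y=y_\eta\in T_I$. The map $V\otimes A'\to P$ is injective, because $V\omega_{01}\cap V\omega_{23}=0$. So $y(q)=0$ if and only if $V^*\cdot q\subset V^*\cdot q_0$. By Lemma \ref{inj}, $\ker y=\C q_0$. An element of $N_I$ with image in $\im y$ has the form $yg=y_{\eta\circ(1\otimes g)}$ with $g\in\End(Q)$. By \eqref{test}, $(1\otimes g)W\subset\ker\eta$. By Lemma \ref{scalar}, $yg\in\C y$. So $y$ is good.
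\end{proof}

We can now prove Theorem \ref{second}.

\begin{thm}\label{transfer}
Let $C\subset\P^3$ be an integral non-planar curve. In each of the cases \textup{(A)} and \textup{(B)} there are a dimension vector and a stable module $K_0$ with the following properties. The degeneracy locus $(Z,K_0)$ has the type of $(\Hilb(\P^3),[C])$. Every type in $\Sigma(\Hilb(\P^3),[C])$ occurs at a point of $\Mt$ over $K_0$, at which the preimage of $Z$ is a Cartier divisor.
\end{thm}

\begin{proof}
Apply Lemma \ref{grass}. In case (A) use Lemmas \ref{stableA}, \ref{ZA} and \ref{goodA}. In case (B) use Lemmas \ref{resB}, \ref{stableB} and \ref{goodB}, and the fact that $\Def(\GG)$ has the type of the Hilbert scheme at $[C]$.
\end{proof}

\section{Birational description of the wall-crossing}

It remains to combine the preceding sections, and to check that new components appear.

\begin{thm}\label{final}
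Fix $s>0$. Let $X$ be a reduced equidimensional scheme of finite type over $\Qb$, and $p\in X(\C)$. There are a primitive class $v$ and a wall in the family $\sigma_{\alpha,\beta,s}$ such that:
\begin{itemize}
\item $\MM_{\sigma_-}(v)$ is smooth, irreducible and projective;
\item $\Mt$ is an irreducible component of $\MM_{\sigma_+}(v)$, and there is another component of larger dimension;
\item $\phi$ and $\psi$ are birational, and $\psi$ contracts a divisor;
\item $\Mt$ has a point with the singularity type of $(X_\C,p)$.
\end{itemize}
The wall can be chosen to satisfy either \textup{(A)} or \textup{(B)} of Theorem \ref{main}.
\end{thm}

\begin{proof}
We may assume that $p$ is singular, since every variety has smooth points. Take $C$ from Theorem \ref{universal}, then $K_0$ from Theorem \ref{transfer}, and the wall of Proposition \ref{wall}. The class is primitive because $\gcd(a,b)=1$. The type of $(X_\C,p)$ occurs on $\Mt$, and in particular $\MM^\circ$ is nonempty.

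Propositions \ref{smoothA} and \ref{smoothB} give the statements on $\MM_{\sigma_-}(v)$ and $\phi$. So $\MM^\circ$ is irreducible. It is open in $\MM_{\sigma_+}(v)$, hence $\Mt$ is a component and $\psi$ is birational. The locus $Z$ has codimension at least two in $\MM_{\sigma_0}(v)$ at $K_0$. In case (A) this holds because $\dim T_I\geq2$, and in case (B) it was shown in the proof of Proposition \ref{smoothB}. So $\psi$ contracts the divisor of Theorem \ref{transfer}.

We compare dimensions. In case (A), we have $\dim\Mt=\dim\mathsf N=98b^2+2b$. The preimage of $Z$ in $\MM_{\sigma_+}(v)$ is a bundle with fibre $\Gr(r,P)$. By Lemma \ref{ZA}, its dimension is at least
\[
(9b+1)(8b-5\delta-1)+(b+2\delta)(26b+4)=98b^2+(7\delta+3)b+3\delta-1 .
\]
In case (B), we have $\dim\Mt\leq\dim\mathsf N=50b^2+O(b)$ as $n\to\infty$. The fibre of $\MM_{\sigma_+}(v)$ over $K_0$ is $\Gr(r-1,P)$, of dimension
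\[
(r-1)(4a-10b+1)=58b^2+O(b).
\]
In both cases $\MM_{\sigma_+}(v)$ has a component of dimension larger than $\dim\Mt$.

Finally, in case (A) we tensor with $\OO(-7b)$, which translates $\beta$ and leaves the moduli spaces unchanged. By Proposition \ref{smoothA}, $v$ becomes the Chern character of the ideal sheaf of a smooth connected curve, and the general point of $\Mt$ is such an ideal sheaf.
\end{proof}

\end{document}
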